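\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainTheorem}{Theorem}
\newtheorem{mainCorollary}[mainTheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dv}{div}

\begin{document}
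\title[Balancing Multi-Axisymmetric Vacuum Black Holes]{Balancing Stationary Multi-Axisymmetric Vacuum Black Holes with Arbitrary Angular Momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kakkat, Khuri, Rainone, and Weinstein associate with each admissible rod data set a solution of the reduced vacuum equations in dimension $n+3$, with isometry group $\R\times U(1)^n$. It yields a regular black hole spacetime provided that it is smooth across the axes and has no conical singularities. For all $n\geq2$, and for the asymptotics $\R^{3,1}\times T^{n-1}$ and $\R^{4,1}\times T^{n-2}$, we determine exactly the rod diagrams for which both provisos can be met with arbitrarily prescribed angular momenta, horizon rod lengths, and Kaluza-Klein torus. For a diagram in general position, the condition is that the circles which degenerate on bounded axes lie in the Kaluza-Klein torus. The same diagrams are precisely those that carry a regular static solution, and this solution is determined by its horizon rod lengths and its torus.
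\end{abstract}
\maketitle

\section{Introduction}

The vacuum Einstein equations in dimension $n+3$, with symmetry group $\R\times U(1)^n$, are equivalent to a singular harmonic map problem with target $SL(n+1,\R)/SO(n+1)$. Following the 5-dimensional work \cite{KWY1,KWY2}, Kakkat, Khuri, Rainone, and Weinstein \cite[Theorem 1]{KKRW} solved this problem for every admissible rod data set with nondegenerate horizons. Their theorem delivers a regular spacetime under two further hypotheses: the metric coefficients must be smooth across the axes, and the bounded axes must be free of conical singularities. In this paper we show that the first hypothesis is unnecessary, and we find all rod diagrams for which the second can be arranged whatever the angular momenta.

The second hypothesis is a real restriction. In 4 dimensions it fails as soon as there are two horizons, by a theorem of Han, Khuri, Weinstein, and Xiong \cite{HKWX}. With Kaluza-Klein asymptotics, on the other hand, black holes can be held apart by bubbles. Static examples with a diagonal metric are given in \cite{ER,EH,EHO}, and rotating ones for a few short rod diagrams in \cite{TIM,NY}. The most general construction known to us is due to Khuri and Rainone \cite{KR}. They give each axis rod a circle of its own, and rescale that circle to correct the cone angle. The dimension then grows with the number of rods, and neither the torus at infinity nor the angular momenta can be prescribed. Here the dimension is fixed, the number of rods is arbitrary, and only the lengths of the bounded axis rods are adjusted.

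The method has close precedents in the theory of toric gravitational instantons in 4 Riemannian dimensions. Li and Sun \cite{LS} removed cone angles for a particular family of diagrams by varying the rod lengths and analyzing degenerations. Aksteiner \cite{Aks} and Andersson, Dahl, and Nilsson \cite{ADN2} exhibit the logarithmic cone angles of such instantons, up to sign, as the gradient of a strictly convex function of the lengths; for the underlying soliton and twistor descriptions see \cite{ADN1,DMT}. Section~\ref{sec:static} contains the counterpart of this convexity for static black holes in any dimension. It is obtained by integrating the Belinski-Zakharov system \cite{BZ} along the axis, in the manner of Lucietti and Tomlinson \cite{LT}. For rotating black holes we have no convexity. We show nevertheless that the cone angles derive from a potential, that the potential extends continuously to configurations in which rods have collapsed, and that its behavior there is governed by static models. Maximizing it then produces the solutions. Regularity at the axis, known for rank one targets from \cite{Weinstein,LiTian,Nguyen}, is obtained by lifting to $\mathbb{C}^2$, a device of Kronheimer \cite{Kron}, and applying an estimate of Bando and Siu \cite{BS}.

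Section~\ref{sec:main} gives the setting and states the results. The local structure of the harmonic map at the axis is described in Section~\ref{sec:axis}, and estimates that are uniform in the rod data are derived in Section~\ref{sec:est}. Static solutions are reduced to a finite-dimensional convex problem in Section~\ref{sec:static}. The main theorems are proved in Section~\ref{sec:bal}.

\section{Background and Main Results}\label{sec:main}

Let $n\geq2$. In Weyl-Papapetrou coordinates, with $2\pi$-periodic angles $\phi^\mu$, the metric is
\begin{equation}\label{weyl}
g=f^{-1}e^{2\sigma}(d\rho^2+dz^2)-f^{-1}\rho^2dt^2+F_{\mu\nu}(d\phi^\mu+\Omega^\mu dt)(d\phi^\nu+\Omega^\nu dt),
\end{equation}
where $F$ is positive definite and $f=\det F$. Together with the twist potentials $\omega\in(\R^n)^*$, the matrix $F$ defines the unimodular quadratic form
\begin{equation}\label{Phi}
\Phi(x^0,\mathbf{x})=f^{-1}\big(x^0-\omega(\mathbf{x})\big)^2+F(\mathbf{x},\mathbf{x})\qquad\text{on }\R\be_0\oplus\R^n .
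\end{equation}
Positive definite forms carry the nonpositively curved metric $|d\Phi|^2=\Tr(\Phi^{-1}d\Phi)^2$. The vacuum equations \cite{HY,KKRW} consist of the harmonic map equation $\dv(\Phi^{-1}\nabla\Phi)=0$, for an axisymmetric map on $\R^3\setminus\{\rho=0\}$, and the quadratures
\begin{equation}\label{quad}
d\Omega=\rho f^{-1}F^{-1}{*d\omega},\qquad
d\sigma=\frac{\rho}{8}\big(|\Phi_\rho|^2-|\Phi_z|^2\big)d\rho+\frac{\rho}{4}\langle\Phi_\rho,\Phi_z\rangle dz .
\end{equation}
Here $*dz=d\rho$ and $*d\rho=-dz$.

The $z$-axis is divided by \emph{junctions} $z_1<\dots<z_N$ into rods $\Gamma_0,\dots,\Gamma_N$, and $\ell_k=z_{k+1}-z_k$ is the length of a bounded rod $\Gamma_k$. Each rod is either a horizon rod or an axis rod. An axis rod carries a primitive \emph{rod structure} $\bv_k\in\Z^n$ and a \emph{potential constant} $\bc_k\in(\R^n)^*$. The rods $\Gamma_0,\Gamma_N$ are axis rods, and no two horizon rods are adjacent. At a \emph{corner}, where two axis rods meet, the potential constants agree. The data are \emph{admissible} if at each corner the two rod structures are part of a basis of $\Z^n$. The jump of $\bc_k$ across a horizon gives its $n$ angular momenta, and the length of a horizon rod is proportional to surface gravity times area. The data are \emph{static} if all $\bc_k$ are equal. Forgetting the lengths and the potential constants leaves the \emph{rod diagram}, which determines the topology of the domain of outer communication.

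With $(r,\theta)$ denoting polar coordinates, the two Kaluza-Klein ends $\R^{3,1}\times T^{n-1}$ and $\R^{4,1}\times T^{n-2}$ are described by
\begin{align*}
\text{type I:}&\quad \bv_0=\bv_N=\be_1, & W&=\spn\{\be_2,\dots,\be_n\}, & F_\infty&=\diag(\rho^2,h),\\
\text{type II:}&\quad \bv_0=\be_1,\ \bv_N=\be_2, & W&=\spn\{\be_3,\dots,\be_n\}, & F_\infty&=\diag(r+z,r-z,h).
\end{align*}
Here $W$ is the Lie algebra of the Kaluza-Klein torus, and $h$ is an inner product on $W$. A rod data set and a choice of $h$ determine a unique harmonic map \cite[Theorem 1]{KKRW}; see Lemma~\ref{exist}. We attach to the rods the constants $b_k$ given by
\begin{equation}\label{bdef}
e^{2b_k}=\lim_{\rho\to0}\frac{f\,F(\bv_k,\bv_k)}{\rho^2e^{2\sigma}}\quad\text{on an axis rod},\qquad b_k=-\sigma\quad\text{on a horizon rod},
\end{equation}
and normalize $\sigma$ by $b_0=0$. The cone angle of an axis rod is $2\pi e^{b_k}$, and the surface gravity of a horizon is $e^{b_k}$. The data are \emph{balanced} if $b_k=0$ on every bounded axis rod.

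The next definition singles out certain strings of rods by a condition on their rod structures alone. For a symmetric matrix $\Lambda$, let $\Lambda_{<k}$ and $\Lambda_{>k}$ be the principal submatrices on the indices below and above $k$.

\begin{definition}\label{def:shrink}
Consecutive axis rods $\Gamma_i,\dots,\Gamma_j$, with $j\geq i+2$, form a \emph{planar string} if $\bv_i,\bv_j$ are linearly independent and $\bv_k=p_k\bv_i+q_k\bv_j$ for $i<k<j$. Let $\cR=\{(x_i,\dots,x_j):\sum x_k\bv_k=0\}$ and $\bd=(1,0,\dots,0,-1)$. For a positive semidefinite matrix $\Lambda'$ with range $\cR$, set
\begin{equation}\label{beta}
\Lambda=\bd\bd^t+\Lambda',\qquad \beta_k(\Lambda)=\frac12\log\frac{\det\Lambda_{<k}\,\det\Lambda_{>k}}{\det\Lambda_{>i}}.
\end{equation}
The string is \emph{shrinkable} if for all weights $m_k>0$ there is such a $\Lambda'$ with $\sum_{i<k<j}m_k\beta_k(\Lambda)\leq0$.
\end{definition}

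A shrinkable string has $|p_k|+|q_k|\leq1$ for all $k$, by \eqref{fischer} below. For a planar string of three rods, admissibility gives $|p_k|=|q_k|=1/e$, where $e=\Det_2(\bv_i,\bv_j)$ is the greatest common divisor of the $2\times2$ minors. Then $\exp(2\beta_k)$ ranges over the numbers $(1+\tau/e^2)^2/\tau$ with $\tau>0$, whose minimum is $4/e^2$. Such a string is therefore shrinkable exactly when $e\geq2$. We say that a diagram is in \emph{general position} if it has no planar string. This holds, for instance, if any three consecutive axis rods have linearly independent rod structures.

\begin{mainTheorem}\label{thm1}
Consider an admissible rod diagram with at least one horizon and an end of type I or II. The following are equivalent.
\begin{enumerate}[(a)]
\item The rod structure of every bounded axis rod lies in $W$, and no planar string is shrinkable.
\item For every torus metric $h$, all positive lengths of the horizon rods, and all angular momenta, there exist positive lengths of the bounded axis rods for which the data are balanced.
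\item For some $h$, there is a balanced static rod data set with this diagram.
\end{enumerate}
Moreover, every balanced admissible rod data set yields an asymptotically Kaluza-Klein vacuum spacetime with a globally hyperbolic domain of outer communication, which is real analytic across all axes, corners, and horizons.
\end{mainTheorem}

In general position, condition (a) says only that $\bv_k\in W$ on the bounded axis rods. In the absence of rotation, existence is accompanied by uniqueness.

\begin{mainTheorem}\label{thm2}
Under condition (a), for each $h$ and each choice of horizon rod lengths there is exactly one choice of axis rod lengths for which the static data are balanced. Two balanced static solutions with the same diagram, the same $h$, and the same surface gravities have the same rod lengths.
\end{mainTheorem}

With this symmetry, a horizon cross-section is the product of $T^{n-2}$ with $S^3$, $S^1\times S^2$, or a lens space $L(p,q)$ \cite[Theorem 2]{HY}. Every combination of these occurs in a single dimension.

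\begin{mainCorollary}\label{cor3}
Fix $n\geq3$ and an end of type I, or $n\geq4$ and an end of type II. Any nonempty finite list of such horizon topologies is realized by a regular vacuum spacetime of dimension $n+3$, with arbitrary angular momenta, horizon rod lengths, and torus metric.
\end{mainCorollary}

For $n=2$, Theorem~\ref{thm1} shows that each 5-dimensional sequence of bubbles and black holes in \cite{EHO} has a doubly spinning version for all values of the angular momenta. For $n\geq4$ and type I, the rod structures $(0,1,k,k^2,0,\dots,0)$ give diagrams in general position with any number of corners.

A diagram that violates (a) may still be balanced for special angular momenta, as the black ring \cite{ER2} shows. We do not classify those diagrams. Nor do we treat degenerate horizons, or uniqueness of the axis lengths in the rotating case.

\section{The Harmonic Map Near the Axis}\label{sec:axis}

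Limits will take us outside the admissible class. In a \emph{generalized} rod data set, the bounded axis rods may have any nonzero $\bv_k\in\R^n$, and horizon rods may be adjacent. Rods of length zero are erased, and the only requirement at a corner is that the potential constants agree.

Fix a point $z=a$ of the axis. Let $\Gamma_-$ and $\Gamma_+$ be the rods just below and above it, which coincide unless $a$ is a junction. Set
\[
r_a=\sqrt{\rho^2+(z-a)^2},\qquad s_\pm=s_\pm^a=r_a\mp(z-a),
\]
so that $s_\pm$ vanishes on $\Gamma_\pm$, on the corresponding side of $a$, and $s_-s_+=\rho^2$. Let $\bc$ be the potential constant of the axis rods among $\Gamma_\pm$, or zero if there are none. Let $\bu_1,\dots,\bu_n$ be a basis of $\R^n$ containing their rod structures, or one of them if they are proportional. We call $\be_0,(\bc(\bu_\mu),\bu_\mu)$ an \emph{adapted basis}; passing to it replaces $\omega$ by $\omega-\bc$. If $\Gamma_\pm$ is an axis rod, let $\lambda^\pm$ be the diagonal matrix with entry $-1$ in position $0$, entry $1$ in the position of the rod structure, and zeros elsewhere. For a horizon rod let $\lambda^\pm=0$. The map
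\[
D=s_-^{\lambda^-}s_+^{\lambda^+}
\]
is harmonic. We say that $\Phi$ \emph{respects} the data if $\dist(\Phi,D)$ is bounded near each $a$. This does not depend on the adapted basis.

Now write $s_\pm=|\zeta_\pm|^2$ with $(\zeta_-,\zeta_+)\in\mathbb{C}^2$, and define a Hermitian matrix $H$ by
\[
\Phi=\gamma^*H\gamma,\qquad \gamma=\zeta_-^{\lambda^-}\zeta_+^{\lambda^+}.
\]
On axisymmetric functions $\Delta=2r_a^{-1}\sum_\pm\partial_{s_\pm}s_\pm\partial_{s_\pm}=2r_a^{-1}\sum_\pm\partial_{\bar\zeta_\pm}\partial_{\zeta_\pm}$. Since $\gamma$ is holomorphic,
\begin{equation}\label{HYM}
\dv(\Phi^{-1}\nabla\Phi)=\frac{2}{r_a}\,\gamma^{-1}\Big(\sum_\pm\partial_{\bar\zeta_\pm}(H^{-1}\partial_{\zeta_\pm}H)\Big)\gamma .
\end{equation}

\begin{lemma}\label{reg}
Let $\Phi$ be harmonic off the axis in an axisymmetric open set, and suppose that $\dist(\Phi,D)\leq C_0$ in some basis. Then $H$ extends across $\{\zeta_-\zeta_+=0\}$ as a positive definite real analytic function, with interior $C^m$ bounds depending only on $C_0$ and the domain. For two such maps, the interior $C^m$ norms of $H-H'$ are at most $C\sup\dist(\Phi,\Phi')$.
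\end{lemma}

\begin{proof}
Both $H$ and $H^{-1}$ are bounded, and \eqref{HYM} gives $\sum\bar\partial\partial H=\sum(\partial H)^*H^{-1}\partial H$. Thus $\Delta_{\R^4}\Tr H\geq c|\nabla H|^2$. The set $\{\zeta_-\zeta_+=0\}$ has zero capacity, so $\Tr H$ extends subharmonically, $H\in W^{1,2}_{loc}$, and the equation holds weakly across it. By \cite[Proposition 1]{BS}, a weak $W^{1,2}$ solution with $H^{\pm1}$ bounded is locally $C^{1,\alpha}$, with estimates depending only on these bounds. Schauder theory gives the higher estimates, and analyticity follows from \cite{Morrey}. The last claim holds because $H-H'$ solves a linear elliptic system with controlled coefficients.
\end{proof}

Rotating $\zeta_\pm$ multiplies $H_{\mu\nu}$ by a character of weight $\lambda^\pm_\mu-\lambda^\pm_\nu$. An analytic function of weight $m$ in $\zeta$ is $\zeta^m$, or $\bar\zeta^{-m}$ if $m<0$, times an analytic function of $|\zeta|^2$. In this section, analytic refers to the variables $(s_-,s_+)$. We find that
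\begin{equation}\label{entries}
\Phi_{\mu\nu}=s_-^{\max(\lambda^-_\mu,\lambda^-_\nu)}s_+^{\max(\lambda^+_\mu,\lambda^+_\nu)}\cdot(\text{analytic}).
\end{equation}
Since $f=1/\Phi_{00}$ and $F_{\mu\nu}=\Phi_{\mu\nu}-f\Phi_{0\mu}\Phi_{0\nu}$, the matrix $F$ is analytic. If $\bu_\mu$ is the rod structure of $\Gamma_\pm$, then $F_{\mu\nu}$ is divisible by $s_\pm$, and $F_{\mu\mu}=\Phi_{\mu\mu}+O(s_\pm^2)$. By the same count of weights, the matrices
\begin{equation}\label{S}
S_\pm:=s_\pm\Phi^{-1}\partial_{s_\pm}\Phi=\gamma^{-1}\big(\lambda^\pm+\zeta_\pm H^{-1}\partial_{\zeta_\pm}H\big)\gamma
\end{equation}
are analytic, and $S_\pm$ vanishes on $\{s_\pm=0\}$ if this is a horizon. On $\{s_-=0\}$ the matrix $H$ commutes with $\lambda^-$, whose nonzero eigenvalues are simple. Hence there
\begin{equation}\label{traces}
\Tr S_-^2=|\lambda^-|^2,\qquad \Tr S_-S_+=\lambda^-\!\cdot\lambda^++s_+\partial_{s_+}\sum_\mu\lambda_\mu^-\log H_{\mu\mu},
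\end{equation}
and symmetrically on $\{s_+=0\}$. We also record that
\begin{equation}\label{rhoz}
\rho\,\Phi^{-1}\Phi_\rho=2\,\frac{s_+S_-+s_-S_+}{s_-+s_+},\qquad \Phi^{-1}\Phi_z=\frac{S_--S_+}{r_a}.
\end{equation}

\begin{lemma}\label{sigma}
The function
\[
\tilde\sigma=\sigma-\tfrac14\big(|\lambda^-|^2\log s_-+|\lambda^+|^2\log s_+-|\lambda^+-\lambda^-|^2\log(s_-+s_+)\big)
\]
is analytic. The quantities \eqref{bdef} are constant along each rod. If the rod structures are members of the basis $\bu_\mu$, then
\begin{equation}\label{jump}
2b_\pm=\sum_\mu\lambda^\pm_\mu\log H_{\mu\mu}-2\tilde\sigma\ \text{ on }\{s_\pm=0\},\qquad
2(b_+-b_-)=\sum_\mu(\lambda^+_\mu-\lambda^-_\mu)\log H_{\mu\mu}(0).
\end{equation}
\end{lemma}

\begin{proof}
In the variables $s_\pm$, the equation \eqref{quad} for $\sigma$ becomes
\begin{align}
(s_-\partial_{s_-}+s_+\partial_{s_+})\tilde\sigma&=\tfrac12\big(\Tr S_-S_+-\lambda^-\!\cdot\lambda^+\big),\label{euler}\\
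(\partial_{s_-}-\partial_{s_+})\tilde\sigma&=\frac{\Tr S_-^2-|\lambda^-|^2}{4s_-}-\frac{\Tr S_+^2-|\lambda^+|^2}{4s_+}.\notag
\end{align}
By \eqref{traces} both right-hand sides are analytic, and the first vanishes at the origin. This proves analyticity away from the origin. Near the origin, \eqref{euler} shows that $\tilde\sigma$ is an analytic function plus a function $u$ that is homogeneous of degree $0$. Then $(\partial_{s_-}-\partial_{s_+})u$ is bounded and homogeneous of degree $-1$, so $u$ is constant. Substitution into \eqref{bdef} gives \eqref{jump}. Constancy follows by comparing \eqref{euler} with \eqref{traces}.
\end{proof}

Integrating \eqref{euler} along rays shows that $\tilde\sigma-\tilde\sigma(0)$ is controlled by $H\in C^1$, and depends differentiably on it.

\begin{prop}\label{extend}
Suppose that a harmonic map respects an admissible rod data set, and that $b_k=0$ on all axis rods. Then $g$ extends real analytically across the axes and corners, and across a bifurcate Killing horizon over each closed horizon rod.
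\end{prop}

\begin{proof}
Let $a$ be a junction. The coordinates $s_\pm$ cover both adjacent open rods, and $|\lambda^+-\lambda^-|^2=2$. The first term of \eqref{weyl} equals $U(d|\zeta_-|^2+d|\zeta_+|^2)$, where $d|\zeta|^2$ means $(d|\zeta|)^2$, and where $U=H_{00}e^{2\tilde\sigma}$ is positive and analytic. The $\R^n$-component of $\Phi^{-1}d\Phi\,\be_0$ is $-f^{-1}F^{-1}d\omega$. Thus, up to an overall sign,
\[
d\Omega^\mu=(S_-)^\mu{}_0\,ds_+-(S_+)^\mu{}_0\,ds_- .
\]
So $\Omega$ is analytic, and it has a constant value $\Omega_H$ on a horizon rod. The function $\rho^2/f$ is analytic as well, and vanishes on horizon rods. Hence the Gram matrix of the Killing fields is analytic.

Let $K_\pm$ be the rod structure of $\Gamma_\pm$ if this is an axis rod, and put $\epsilon_\pm=1$. For a horizon rod let $K_\pm=e^{-b_\pm}(\partial_t-\Omega_H^\mu\partial_{\phi^\mu})$ and $\epsilon_\pm=-1$. The products of $K_\pm$ with all Killing fields are divisible by $s_\pm$. Moreover $g(K_\pm,K_\pm)=\epsilon_\pm s_\pm U+O(s_\pm^2)$ by \eqref{bdef}. Complete $K_\pm$ to a basis of Killing fields, and let $\psi_\pm$ be the dual coordinates. Regard $(|\zeta_\pm|,\psi_\pm)$ as polar coordinates on the Euclidean plane if $\epsilon_\pm=1$, and on a wedge in the Minkowski plane otherwise. Admissibility ensures that this defines manifold charts. The tensors $s_\pm$, $s_\pm d\psi_\pm$, and $d|\zeta_\pm|^2+\epsilon_\pm s_\pm d\psi_\pm^2$ are polynomial in the Cartesian coordinates, so $g$ is analytic. It is nondegenerate because the Gram matrix has determinant $-s_-s_+$, up to a constant factor.
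\end{proof}

\section{The Model Map and A Priori Estimates}\label{sec:est}

We will use repeatedly that $\Delta\dist(\Phi,\Phi')\geq-|\tau(\Phi)|-|\tau(\Phi')|$, where $\tau$ is the tension, and that the axis is removable for subharmonic functions which are locally bounded above.

Let $\Phi_\infty$ be given by $F_\infty$ and $\omega=\bc_0+\vartheta(\theta)(\bc_N-\bc_0)$, where $\vartheta$ is a fixed cut-off equal to $1$ near $\theta=0$ and to $0$ near $\theta=\pi$. A \emph{solution} is an axisymmetric harmonic map which respects the data and satisfies $\dist(\Phi,\Phi_\infty)\to0$ as $r\to\infty$.

For $R\geq1$, let $P_R$ be the identity on $W$, and multiply $\spn\{\bv_0,\bv_N\}$ by $R^{-\iota}$. Here $\iota=1$ for type I and $\iota=\frac12$ for type II. The \emph{blow-down} $\Phi^R$ is defined by
\[
F^R(y)=P_R^tF(Ry)P_R,\qquad \omega^R(y)=R^{-1}\omega(Ry)P_R .
\]
This is a dilation followed by an isometry of the target, and it preserves $F_\infty$. It takes a solution to a solution with junctions $z_q/R$ and potential constants of size $O(1/R)$. If the new rod structures are taken to be $R^{-\iota}P_R^{-1}\bv_k$, then the $b_k$ of the axis rods are unchanged. Applied to $\Phi_\infty$, which is harmonic near the axis, the blow-down shows that $|\tau(\Phi_\infty)|\leq Cr^{-3}$ for $r\geq1$.

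\begin{lemma}\label{exist}
For each $h$, every generalized rod data set has a unique solution.
\end{lemma}

\begin{proof}
Patch together $\Phi_\infty$ outside a ball, the maps $D$ near the remainder of the axis, and a constant map elsewhere. Use an axisymmetric partition of unity that is locally constant near the junctions, and normalize the determinant. Near an open rod each piece has a smooth $H$ by Lemma~\ref{reg}, hence so does the sum. By \eqref{HYM} the resulting map has bounded tension, which is $O(r^{-3})$. According to \cite[Definition 4.1 and Lemma 5.2]{KKRW}, for a map with these two properties there is a harmonic map whose distance from it is bounded and tends to zero at infinity. Uniqueness, and with it axisymmetry, follows from the maximum principle.
\end{proof}

\begin{lemma}\label{apriori}
Let $\Phi$ be a solution.
\begin{enumerate}[(i)]
\item If $\Phi'$ is the solution obtained by moving one junction from $a$ to $a'$, without meeting the others, then $\dist(\Phi,\Phi')\leq\sqrt2\,\big|\int_a^{a'}r_u^{-1}du\big|$.
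\item There is a constant $C(N)$ such that $\rho|\nabla\Phi|\leq C(N)$.
\item If $|z_q|,|\bc_0|,|\bc_N|\leq L$ with $L\geq1$, then $\dist(\Phi,\Phi_\infty)\leq C(N,L,h)\,r^{-3/4}$ for $r\geq3L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right-hand side in (i) equals $\sqrt2\,|\log(s_+^{a'}/s_+^a)|$, which is harmonic off the axis and decays at infinity. Since $D=\rho^{2\lambda^-}s_+^{\lambda^+-\lambda^-}$ and $|\lambda^+-\lambda^-|\leq\sqrt2$, the left-hand side minus the right is locally bounded above. The maximum principle gives (i).

A translate of $\Phi$ is the solution for the translated data, so (i) implies $|\Phi_z|\leq\sqrt2\sum_q r_{z_q}^{-1}\leq\sqrt2N/\rho$. Differentiating the harmonic map equation in $\rho$ and using nonpositive curvature gives $(\Delta-\rho^{-2})|\Phi_\rho|\geq0$. Equivalently, $u=\rho|\Phi_\rho|$ satisfies $u_{\rho\rho}-\rho^{-1}u_\rho+u_{zz}\geq0$ where it is positive. By \eqref{S} and \eqref{rhoz}, we have $\limsup u\leq\sqrt8$ at every point of the axis. The same holds at infinity, by Lemma~\ref{reg} applied to the blow-downs on a fixed annulus. Hence $u\leq\sqrt8$, which proves (ii).

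For large $C$, the function $u=\dist(\Phi,\Phi_\infty)-Cr^{-3/4}$ is subharmonic in $\{r>L\}$ and tends to zero. Its spherical mean $\bar u$ is convex in $1/r$, so $\bar u(3L)\leq\frac23\bar u(2L)$. On the other hand $|\bar u(3L)-\bar u(2L)|\leq C$ by (ii), since $1/\rho$ is integrable on spheres. Thus $\bar u(2L)\leq C$. As $u$ is bounded below, its $L^1$ norm on this sphere is bounded. The exterior Poisson formula gives $u\leq C/r$ for $r\geq3L$.
\end{proof}

\begin{prop}\label{compact}
Fix $N$, $h$, and the types of the rods and of the end. Consider a sequence of generalized rod data sets whose junctions converge. Assume that, on the rods of positive limiting length, $\bv_k$ and $\bc_k$ converge to the data of a generalized rod data set. Then the solutions converge to the solution for the limit data, smoothly off the axis and in terms of $H$ near the surviving open rods. The $b_k$ of the surviving rods converge as well. Furthermore, for fixed $\bv_k,\bc_k$ and bounded lengths, each bounded axis rod satisfies
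\begin{equation}\label{logb}
|b_k|\leq C(1+|\log\ell_k|).
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{apriori} we have $\dist(\Phi,\mathrm{Id})\leq C(1+|\log\rho|)$ on bounded sets, uniformly along the sequence. Suppose that the ball $B_\delta(a)$, $\delta\leq1$, meets only one rod, which survives. The subharmonic function $\dist(\Phi,D)$ obeys the same bound there, so the mean value inequality gives
\begin{equation}\label{local}
\dist(\Phi,D)\leq C(1+|\log\delta|)\quad\text{on }B_{\delta/2}(a).
\end{equation}
By Lemma~\ref{reg}, a subsequence converges in the stated sense. The distance between its limit and the solution for the limit data is subharmonic away from the junctions. It tends to zero at infinity by Lemma~\ref{apriori}(iii), and by \eqref{local} it is $O(|\log r_a|)$ at a junction $a$. Such singularities are removable in $\R^3$, so the distance vanishes. The convergence of $b_k$ follows from \eqref{jump}, \eqref{euler}, and \eqref{quad}.

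For \eqref{logb}, let $a$ be the midpoint of $\Gamma_k$ and $\delta=\min(1,\ell_k/2)$, and let $\bu_\mu=\bv_k$. The function
\[
\mathfrak{b}=\tfrac12\log\big(\rho^{-2}\Phi_{\mu\mu}(\Phi^{-1})^{00}\big)-\sigma=\tfrac12\log\big(H_{\mu\mu}(H^{-1})^{00}\big)-\tilde\sigma
\]
equals $b_k$ on the rod. Order the adapted basis by decreasing weight, and apply the Gram-Schmidt process with respect to the value of $\Phi$ at $(\rho,z)=(\delta/2,a)$. This changes $\mathfrak{b}$ by a constant. In the new basis, the distance from $\Phi$ to $(2\rho/\delta)^{2\lambda}$ is still locally bounded, and it is at most $C(1+|\log(\rho/\delta)|)$ by Lemma~\ref{apriori}(ii). It is therefore at most $C$ on $B_{\delta/2}(a)$. After dilation, Lemma~\ref{reg} and \eqref{euler} bound the oscillation of $\mathfrak{b}$ on $B_{\delta/4}(a)$. The same argument on $\Gamma_0$, where $b_0=0$, bounds $\sigma$ at a fixed point. Since $|\nabla\sigma|\leq C/\rho$, we get $|\mathfrak{b}|\leq C(1+|\log\delta|)$ at the point $(\delta/5,a)$. This proves \eqref{logb}.
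\end{proof}

We can now prove the last assertion of Theorem~\ref{thm1}. As $R\to\infty$ the blow-downs converge to the flat solution $(F_\infty,0)$, so Proposition~\ref{compact} gives
\begin{equation}\label{bN}
b_N=b_0=0
\end{equation}
for every solution. Proposition~\ref{extend} therefore applies to balanced admissible data. By Lemmas~\ref{apriori}(iii) and~\ref{reg}, on a fixed annulus the convergence has rate $R^{-3/4}$, with all derivatives of $H$. The same rate holds for $\tilde\sigma$ and for $d\Omega^R$, and the dilation pulls $d\Omega$ back to $P_R\,d\Omega^R$. Summing over dyadic annuli shows that $\Omega$ has a limit, which we set to zero. It follows that $g$ differs by $O(r^{-3/4})$ from the flat Kaluza-Klein metric with torus metric $h$, in the norm of that metric. Finally, causal curves satisfy $dt^2\geq\rho^{-2}e^{2\sigma}(d\rho^2+dz^2)$. In the metric on the right, the horizons and infinity are at infinite distance. Since the torus orbits are compact, the spacelike slices $\{t=\text{const}\}$ are Cauchy surfaces.

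\section{Static Solutions}\label{sec:static}

In this section all $\bc_k$ vanish. Then $\omega=0$, because $(F,-\omega)$ is also a solution. The matrix $G=\diag(\rho^2/f,F)$ satisfies $d(\rho\,{*\cJ})=0$, where $\cJ=G^{-1}dG$. We set $\bv_k=\be_0$ on horizon rods, and assume that all lengths are positive and that consecutive $\bv_k$ are linearly independent. The formulas \eqref{entries}, \eqref{S}, and \eqref{rhoz} apply to $G$, with the same $H$ and with the weights $\lambda^\pm_0$ raised by $1$. By \eqref{jump}, at the junction $z_q$ we have
\begin{equation}\label{kappa}
G(\bv_{q-1},\bv_{q-1})\sim\kappa_q^-s_-,\qquad G(\bv_q,\bv_q)\sim\kappa_q^+s_+,\qquad \kappa_q^+/\kappa_q^-=e^{2(b_q-b_{q-1})}.
\end{equation}
Let $\tilde h$ be the constant part of $\diag(1/\det h,F_\infty)$. It is positive definite on $\R\be_0\oplus W$, and has kernel $\spn\{\bv_0,\bv_N\}$.

For $x=(x_0,\dots,x_N)$ put $\bv(x)=\sum x_k\bv_k$, with components $v^\mu(x)$. Let $\alpha=v^1$ for type I. For type II let $\alpha=v^1+v^2$ and $\cR=\ker v^1\cap\ker v^2$. In both cases let $\cK=\ker\alpha$, which contains $\bd=(1,0,\dots,0,-1)$.

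\begin{lemma}\label{lax}
There are linear forms
\[
A_q\in x_{q-1}+\spn\{x_0,\dots,x_{q-2}\},\qquad B_q\in x_q+\spn\{x_{q+1},\dots,x_N\},\qquad 1\leq q\leq N,
\]
such that the quadratic forms $Q_q=\kappa_q^-A_q^2-\kappa_q^+B_q^2$ have the following properties. For type I there is a linear form $\psi$ on $\cK$ with
\begin{equation}\label{idI}
\sum Q_q(x,x')=-\psi(x)\alpha(x')\ \text{ for }x\in\cK,\qquad 2\sum z_qQ_q=\tilde h(\bv,\bv)-\psi^2\ \text{ on }\cK.
\end{equation}
For type II,
\begin{equation}\label{idII}
\sum Q_q=(v^1)^2-(v^2)^2,\qquad 2\sum z_qQ_q=\tilde h(\bv,\bv)\ \text{ on }\cR.
\end{equation}
\end{lemma}

\begin{proof}
We construct a rational function with residues $2Q_q(x)$, and expand it at infinity.

\emph{The linear system.} For $\operatorname{Im}w>0$, cut the half plane along $\{z=\operatorname{Re}w,\ \rho\geq\operatorname{Im}w\}$. Let $\varrho=\sqrt{(w-z)^2+\rho^2}$ be the branch equal to $w-z$ on the axis. The Belinski-Zakharov system
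\begin{equation}\label{BZ}
dY=-\frac12\Big[\Big(1-\frac{w-z}{\varrho}\Big)\cJ+\frac{\rho}{\varrho}\,{*\cJ}\Big]Y
\end{equation}
is integrable, as a consequence of $d\cJ=-\cJ\wedge\cJ$ and $d(\rho\,{*\cJ})=0$. Its coefficients are locally bounded near the axis, because $\rho\cJ$ is bounded by \eqref{rhoz}. On $\Gamma_k$ define
\[
\kappa(z)=\lim_{\rho\to0}\rho^{-2}G(\bv_k,\bv_k),\qquad \eta_z=\lim_{\rho\to0}G(\bv_k,\cdot)/G(\bv_k,\bv_k).
\]
By \eqref{entries}, near the open rod we have
\begin{equation}\label{Jaxis}
\rho\cJ_\rho=2\bv_k\otimes\eta_z+O(\rho^2),\qquad \cJ_z=O(1),\qquad \cJ_z\bv_k\in\R\bv_k+O(\rho^2).
\end{equation}
So $Y_z=\eta_z(Y)\bv_k/(w-z)$ on $\Gamma_k$. If $u$ is the value of $Y$ at an endpoint $z_*$, then
\begin{equation}\label{transport}
Y(0,z)=u+\frac{\chi_z(u)}{w-z}\,\bv_k,\qquad \chi_z=\int_{z_*}^z\eta_{z'}\,dz'.
\end{equation}

Let $Y_k$ be the solution equal to $\bv_k/(w-z)$ on $\Gamma_k$, and take $Y=\sum x_kY_k$. By \eqref{transport}, the value of $Y$ at the junction $z_q$ is a real rational function of $w$. Its poles lie among $z_1,\dots,z_N$, and it equals $\bv(x)/w+O(w^{-2})$ at infinity. When $Y_k$ is transported to $z_q$, only the last rod traversed produces a pole at $w=z_q$. That pole is therefore simple, with residue $A_q(x)\bv_{q-1}+B_q(x)\bv_q$, where $A_q$ and $B_q$ have the stated form.

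\emph{The function $M$.} The singularity of \eqref{BZ} at the branch point $z+i\rho=w$ is integrable, so $Y$ has a limit there. Let $M(w)$ be the value of the bilinear expression $G(Y,Y)$ at that point. Continuing $Y$ once around the branch point gives a solution $Y^*$ of \eqref{BZ} with $-\varrho$ in place of $\varrho$, and with the same limit. Direct differentiation shows that $G(Y,Y^*)$ is constant. It may be computed at a fixed point using fixed paths, so $M$ is holomorphic.

Write $w=z+i\rho_0$, and integrate \eqref{BZ} along the segment $\rho=\tau\rho_0$, $0\leq\tau\leq1$. With $\varsigma=(1-\tau^2)^{-1/2}$, the equation is
\begin{equation}\label{ode}
\frac{dY}{d\tau}=\frac12\Big[\frac{\varsigma-1}{\tau}\,\rho\cJ_\rho+i\varsigma\,\rho\cJ_z\Big]Y.
\end{equation}
For $z\in\Gamma_k$, decompose $Y=\rho_0^{-1}\varphi\,\bv_k+Y'$ with $\eta_z(Y')=0$. As $\rho_0\to0$, the initial value of $\varphi$ tends to $-i\chi_z(u)$. By \eqref{Jaxis}, the equation tends to $dY'/d\tau=0$ and $d\varphi/d\tau=\tau^{-1}(\varsigma-1)\varphi$, with coefficients converging in $L^1$. Since $\int_0^1\tau^{-1}(\varsigma-1)d\tau=\log2$, we obtain the continuous real boundary values
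\begin{equation}\label{bv}
M(z)=G|_{(0,z)}(u,u)-4\kappa(z)\chi_z(u)^2,\qquad u\text{ evaluated at }w=z.
\end{equation}
By reflection, $M$ is holomorphic on $\mathbb{C}\setminus\{z_1,\dots,z_N\}$.

In the strip $\rho\leq1$ the matrix $\rho\cJ$ is uniformly bounded after conjugation by $\diag(1,P_{1+|z|})$, by the convergence of the blow-downs. For $\rho\geq1$, equation \eqref{ode} and Lemma~\ref{apriori}(ii) give $|\partial_\tau\log G(Y,\bar Y)|\leq C\varsigma/\tau$. Together with \eqref{transport}, this yields $|M(w)|\leq C(|w|+|\operatorname{Im}w|^{-1})^m$ for some $m$. Now apply the maximum principle to $(w-a)^m(w-a')^mM(w)$ on discs with real diameter $[a,a']$. It follows that $M$ grows at most polynomially at each $z_q$ and at infinity. Hence $M$ is rational.

\emph{Residues.} Take $z_*=z_q$ and let $y=z-z_q\uparrow0$, so that $s_+=-2y$. By \eqref{entries} and \eqref{kappa},
\[
\kappa(z)=-\frac{\kappa_q^-}{2y}+O(1),\qquad G(\bv_q,\bv_q)=-2\kappa_q^+y+O(y^2),\qquad G(\bv_q,\cdot)=O(y),
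\]
while $G(\bv_{q-1},\cdot)=0$, $\chi_z(\bv_{q-1})=y$, and $\chi_z(\bv_q)=O(y^2)$. Inserting $u=y^{-1}(A_q\bv_{q-1}+B_q\bv_q)+O(1)$ into \eqref{bv} gives $M=2Q_q(x)/y+O(1)$. The coefficients of $w^{-1}$ and $w^{-2}$ in the expansion of $M$ at infinity are thus $2\sum Q_q$ and $2\sum z_qQ_q$.

\emph{Expansion at infinity.} Use \eqref{bv} on $\Gamma_0$, with $z\to-\infty$ and $u=\bv(x)/z+O(z^{-2})$. The behavior of $G$, $\kappa$, and $\eta$ is read off from the blow-downs.

For type I we have $G\to\tilde h$, $\kappa\to1$, and $\eta_z(u)=u^1+O(|z|^{-7/4}|u|)$. Hence $\chi_z(u)\to\alpha(x)$, and for $x\in\cK$ the limit $\psi(x)=\lim2z\chi_z(u)$ exists. Equation \eqref{bv} and its polarization now give \eqref{idI}.

For type II we have $\kappa\sim1/(2|z|)$ and $\eta_z(u)=u^1+o(|u^2|)+o(|z|^{-1/2}|u|)$. Moreover $G(u,u)=(1+o(1))\big(2|z|(u^2)^2+\tilde h(u,u)\big)$. Hence $zM\to2(v^1)^2-2(v^2)^2$. If $x\in\cR$, then $\chi_z(u)=o(|z|^{-1/2})$ and $z^2M\to\tilde h(\bv,\bv)$. This gives \eqref{idII}.
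\end{proof}

On $\cK$ we thus have an inner product $\mathcal{Q}=\sum\kappa_q^-A_q^2=\sum\kappa_q^+B_q^2$. No $A_q$ involves $x_N$, and no $B_q$ involves $x_0$. Therefore $\mathcal{Q}(x,\bd)=\sum Q_q(x,x')$ with $x'=(1,0,\dots,0)$, that is,
\begin{equation}\label{Qd}
\mathcal{Q}(\cdot,\bd)=-\psi\quad\text{for type I},\qquad \mathcal{Q}(\cdot,\bd)=v^1\quad\text{for type II}.
\end{equation}
Let $\Lambda$ be the Gram matrix of the forms $x_0,\dots,x_N\in\cK^*$. It belongs to the following class $\mathcal{S}$, which depends only on the $\bv_k$. For type I, $\mathcal{S}$ consists of the positive semidefinite matrices with range $\cK$. For type II it consists of the matrices $\bd\bd^t+\Lambda'$, with $\Lambda'$ positive semidefinite of range $\cR$; indeed $\bd$ is a unit vector orthogonal to $\cR$, by \eqref{Qd}.

Define $\beta_k$ on $\mathcal{S}$ by the formula in \eqref{beta}, with $i=0$. The $A_q$ are mutually orthogonal, as are the $B_q$. So $\det\Lambda_{<k}=\prod_{q\leq k}(\kappa_q^-)^{-1}$ and $\det\Lambda_{>k}=\prod_{q>k}(\kappa_q^+)^{-1}$, and \eqref{kappa} gives
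\begin{equation}\label{bbeta}
b_k=\beta_k(\Lambda).
\end{equation}

Write $\alpha=\sum\alpha_kx_k$. For any element of $\mathcal{S}$, the adjugate matrix is proportional to $(\alpha_k\alpha_l)$. Hence deleting row and column $k$ leaves the determinant $\alpha_k^2\det\Lambda_{>0}$. Fischer's inequality then gives $e^{\beta_k}\geq|\alpha_k|$, with equality only if $\Lambda_{lm}=0$ whenever $l<k<m$. For type II the same applies with $\alpha=v^1-v^2$ and $\bd=(1,0,\dots,0,1)$, a change which affects neither $\Lambda'$ nor $\beta_k$. Thus
\begin{equation}\label{fischer}
e^{\beta_k}\geq|v_k^1|\quad\text{for type I},\qquad e^{\beta_k}\geq|v_k^1|+|v_k^2|\quad\text{for type II}.
\end{equation}
The second inequality is strict if $v_k^1v_k^2=0$, for otherwise $\Lambda'_{0N}-1$ and $\Lambda'_{0N}+1$ would both vanish.

\begin{lemma}\label{rigid}
Suppose that the end is of type I and $\sum y_qQ_q=0$ on $\cK$. Alternatively, suppose that it is of type II, that $v^1_k=v^2_k=0$ for $0<k<N$, and that $\sum y_qQ_q=0$ on $\cR$. Then all $y_q$ are equal.
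\end{lemma}

\begin{proof}
Work on $\cK$, respectively on $\cR$. Let $T$, $Z$, and $Z'$ be the $\mathcal{Q}$-self-adjoint operators of the forms
\[
\sum y_q\kappa_q^-A_q^2=\sum y_q\kappa_q^+B_q^2,\qquad \sum z_q\kappa_q^-A_q^2,\qquad \sum z_q\kappa_q^+B_q^2 .
\]
Both $Z$ and $Z'$ commute with $T$. Assume that the $y_q$ are not all equal. We claim that $\bv=0$ and $Z=Z'$ on some eigenspace $V$ of $T$.

For type I, the operators $Z$ and $Z'$ have the same spectrum on each eigenspace of $T$. By \eqref{idI}, the form $\tilde h(\bv,\bv)-\psi^2$ is then trace free on each eigenspace, and distinct eigenspaces are orthogonal for it. It is negative on $\bd$, by \eqref{Qd} and $\bv(\bd)=0$. So it is negative on some eigenvector of $T$. Let $V$ be an eigenspace with a different eigenvalue. The vectors $(\bv(x),\psi(x))$, $x\in V$, are orthogonal to a timelike vector in the Minkowski space $(\R\be_0\oplus W)\oplus\R$. They are therefore spacelike or zero, and the trace condition forces them to vanish.

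For type II we have $\cR=\{x_0=x_N=0\}$. The families $A_2,\dots,A_N$ and $B_1,\dots,B_{N-1}$ are orthogonal bases of $\cR^*$, and computing $\Tr T$ in both gives $y_1=y_N$. On an eigenspace $V$ with eigenvalue different from $y_1$, the operators $Z$ and $Z'$ have the same spectrum. By \eqref{idII} the nonnegative form $\tilde h(\bv,\bv)$ is trace free on $V$, and the claim follows.

Now take an eigenvector $x\in V$ of $Z=Z'$, with eigenvalue $z_p$. Then $A_q(x)=B_q(x)=0$ for $q\neq p$, so only $x_{p-1}$ and $x_p$ can be nonzero. Thus $\bv(x)=0$ contradicts the independence of $\bv_{p-1}$ and $\bv_p$.
\end{proof}

For a quadratic form $Q$ and a matrix $\Lambda=\sum u_lu_l^t$, write $\langle\Lambda,Q\rangle=\sum Q(u_l)$. This pairing is linear in $\Lambda$. Let $\Lambda^{-1}$ denote the inner product on $\cK$ that is dual to $\Lambda\in\mathcal{S}$.

\begin{prop}\label{static}
The static solutions have the following properties.
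\begin{enumerate}[(i)]
\item For type I, $e^{b_k}>|v_k^1|$ for $0<k<N$.
\item The matrix $\Lambda$ of the solution minimizes over $\mathcal{S}$ the function
\[
\mathcal{F}_\ell(\Lambda)=\sum_{0<k<N}\ell_k\beta_k(\Lambda)+\frac14\Big(\langle\Lambda,\tilde h(\bv,\bv)\rangle+\Lambda^{-1}(\bd,\bd)\Big).
\]
\item For type I, and for type II with all bounded axis rod structures in $W$,
\[
\sum_{0<k<N}(\ell_k-\ell'_k)\big(b_k(\ell)-b_k(\ell')\big)<0\qquad\text{whenever }\ell\neq\ell'.
\]
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{bbeta} and \eqref{fischer}, for (i) we need only exclude equality. In that case $A_1,\dots,A_k$ would be orthogonal to $B_{k+1},\dots,B_N$, and so would span the same subspace of $\cK^*$ as $B_1,\dots,B_k$. Then $\sum_{q\leq k}Q_q=0$ on $\cK$, contrary to Lemma~\ref{rigid}.

At the matrix $\Lambda$ of the solution, a variation $\dot\Lambda$ changes $\log\det\Lambda_{<k}$ by $\sum_{q\leq k}\kappa_q^-\langle\dot\Lambda,A_q^2\rangle$, and similarly for $\Lambda_{>k}$. Hence $2\dot\beta_k=\sum_{q\leq k}\langle\dot\Lambda,Q_q\rangle$. Since $\sum Q_q=0$ on $\cK$,
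\begin{equation}\label{var}
2\sum\ell_k\dot\beta_k=\sum(z_N-z_q)\langle\dot\Lambda,Q_q\rangle=-\sum z_q\langle\dot\Lambda,Q_q\rangle .
\end{equation}
The variation of $\Lambda^{-1}(\bd,\bd)$ is $-\langle\dot\Lambda,\psi^2\rangle$ for type I, by \eqref{Qd}, and is zero for type II. Thus \eqref{idI} and \eqref{idII} say that $\Lambda$ is a critical point of $\mathcal{F}_\ell$.

Any two elements of $\mathcal{S}$ are joined within $\mathcal{S}$ by a curve $\sum e^{\tau\theta_l}u_lu_l^t$, where the $u_l$ form a basis of $\cK$. Along this curve each principal minor is a sum of exponentials in $\tau$ with nonnegative coefficients, by the Cauchy-Binet formula, so its logarithm is convex. The minor $\det\Lambda_{>0}$ is a single exponential. The last two terms of $\mathcal{F}_\ell$ are also nonnegative sums of exponentials. Hence $\mathcal{F}_\ell$ is convex along the curve, which proves (ii).

Adding the inequalities from (ii) for $\ell$ and $\ell'$ gives (iii) in the weak form. If equality holds, then $\Lambda$ also minimizes $\mathcal{F}_{\ell'}$. The computation \eqref{var}, applied to $\ell-\ell'$, then shows that $y_q=z_q-z_q'$ satisfies the hypothesis of Lemma~\ref{rigid}. Therefore $\ell=\ell'$.
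\end{proof}

\section{Balancing of the Conical Singularities}\label{sec:bal}

We return to rotating solutions. Fix an admissible diagram, the potential constants, and $h$. The first step is to show that the $b_k$ form a gradient.

\begin{lemma}\label{closed}
On the set of positive lengths, the $1$-form $\sum b_k\,d\ell_k$ is locally Lipschitz and closed.
\end{lemma}

\begin{proof}
By Lemmas~\ref{apriori}(i) and~\ref{reg}, in any chart that avoids the junction $z_p$, the matrix $H$ is a Lipschitz function of $z_p$ with values in $C^m$. So the $b_k$ are locally Lipschitz. Moreover, the difference quotients of $\Phi$ in $z_p$ subconverge to a Jacobi field $J_p$ with $|J_p|\leq\sqrt2/r_{z_p}$. Translating all junctions back, so that $z_p$ stays fixed, shows that $J_p+\Phi_z$ is bounded near $z_p$. Since the norm of a Jacobi field is subharmonic, these properties determine $J_p$. The partial derivative $\partial_p=\partial/\partial z_p$ therefore exists. By Lemma~\ref{apriori}(ii) and interior estimates, $\rho|\nabla J|$ is controlled by the supremum of $|J|$ on a ball of radius $\rho/2$, for any Jacobi field $J$.

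For two Jacobi fields, the form $\varpi(J,J')=\rho*(\langle J,\nabla J'\rangle-\langle J',\nabla J\rangle)$ is closed on the half plane. Differentiating \eqref{quad} and using the harmonic map equation gives
\[
\varpi(J_p,\Phi_z)=-4\,d\Big(\frac\rho4\langle J_p,\Phi_\rho\rangle-\partial_p\sigma\Big).
\]
On an open rod $\rho\langle J_p,\Phi_\rho\rangle=2\partial_p\sum\lambda_\mu\log H_{\mu\mu}$, by \eqref{S} and \eqref{rhoz}. By \eqref{jump}, the function in parentheses thus equals $\partial_pb_k$ on $\Gamma_k$.

Apply Stokes' theorem to $\varpi(J_p,J_q)$, $p\neq q$, on a large half disc from which small half discs about the junctions have been removed. Up to sign, the $ds_\mp$ component of this form is
\[
\Tr\big(\Phi^{-1}J_p\,\partial_qS_\pm-\Phi^{-1}J_q\,\partial_pS_\pm\big).
\]
It vanishes on $\{s_\pm=0\}$ by \eqref{S}, so the open rods do not contribute. The form is $O(r^{-2})$ at infinity, and is bounded near the junctions other than $z_p$ and $z_q$. Near $z_q$ it equals $-\varpi(J_p,\Phi_z)+O(1)$, and near $z_p$ it equals $\varpi(J_q,\Phi_z)+O(1)$. In the limit we obtain
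\[
\partial_p(b_q-b_{q-1})=\partial_q(b_p-b_{p-1}).
\]
Hence $\sum(b_q-b_{q-1})dz_q$ is closed. By \eqref{bN} this form equals $-\sum b_k\,d\ell_k$.
\end{proof}

Now fix positive horizon lengths, and let $\ell$ denote the lengths of the bounded axis rods. By the lemma there is a function $E(\ell)$ with $\partial E/\partial\ell_k=b_k$. In view of \eqref{logb}, it is uniformly continuous on bounded sets, and so extends continuously to the closed orthant. By Proposition~\ref{compact}, $b_k$ is continuous on the part of the closed orthant where $\ell_k>0$. It follows that $\partial E/\partial\ell_k=b_k$ there as well. The next lemma describes what happens when collapsed rods are reopened.

\begin{lemma}\label{insert}
Suppose that at $\ell^0$ the rods $\Gamma_i$ and $\Gamma_j$, $j\geq i+2$, have positive length, while those between them have length zero. Let $\ell^\varepsilon\to\ell^0$ as $\varepsilon\to0$, with $\ell_k^\varepsilon=\varepsilon m_k$ for $i<k<j$.
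\begin{enumerate}[(i)]
\item Assume that one $m_k$ equals $1$ and the others vanish. If $\bv_k$ is not in the span of the rod structures of the axis rods among $\Gamma_i,\Gamma_j$, then $b_k(\ell^\varepsilon)\to+\infty$.
\item Assume that $\Gamma_i,\dots,\Gamma_j$ is a planar string and that all $m_k>0$. Then $b_k(\ell^\varepsilon)\to\hat b_k$. Here the $\hat b_k$ belong to the static solution $\hat F$ of type II with $n=2$, whose bounded rods have lengths $m_k$ and rod structures $\bv_k$, written in the basis $e^{-b_i(\ell^0)}\bv_i,\ e^{-b_j(\ell^0)}\bv_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Place the upper end of $\Gamma_i$ at the origin. All axis rods near the origin have the same potential constant $\bc$. In each case we exhibit harmonic maps $\Psi_\varepsilon$ with $\omega\equiv\bc$, which respect the data near the origin and converge uniformly to $\Psi_0$ on each small sphere. The maximum principle and Proposition~\ref{compact} then give
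\begin{equation}\label{compare}
\limsup_{\varepsilon\to0}\ \sup_{B_\delta}\dist(\Phi_\varepsilon,\Psi_\varepsilon)\leq\sup_{\partial B_\delta}\dist(\Phi_0,\Psi_0)<\infty .
\end{equation}
By \eqref{jump}, the values of $b_k-b_i$ for $\Phi_\varepsilon$ and for $\Psi_\varepsilon$ differ by at most a fixed multiple of $\sup_{B_\delta}\dist(\Phi_\varepsilon,\Psi_\varepsilon)$. Also $b_i(\ell^\varepsilon)\to b_i(\ell^0)$.

For (i), choose a basis of $\R^n$ which contains a multiple of each rod structure involved, and take $F$ diagonal. Assign the factors $s_-^0$, $s_+^0/s_+^\varepsilon$, and $s_+^\varepsilon$ to $\Gamma_i$, $\Gamma_k$, and $\Gamma_j$. Let each diagonal entry be the product of the factors of the axis rods having that direction. Since $s_+^\varepsilon=2\varepsilon$ at the origin, \eqref{jump} gives $b_k-b_i\geq\frac12|\log\varepsilon|-C$ for $\Psi_\varepsilon$.

For (ii), let $H$ belong to $\Phi_0$ at the origin, and put $\Psi_0=\gamma^*H(0)\gamma$. The middle term of \eqref{compare} then tends to zero with $\delta$. As $H(0)$ commutes with $\lambda^\pm$, the map $\Psi_0$ has $\omega\equiv\bc$, and its matrix $F$ is the direct sum of a constant block and a $2\times2$ block. By \eqref{jump}, in the stated basis the latter is a constant multiple of $\diag(s_-,s_+)$. Define $\Psi_\varepsilon$ by replacing $\diag(s_-,s_+)$ with $\varepsilon\hat F(\cdot/\varepsilon)$, where the first junction of $\hat F$ is at the origin. The asymptotics of $\hat F$ give $\Psi_\varepsilon\to\Psi_0$ on spheres. For $\Psi_\varepsilon$ we have $b_k-b_i=\hat b_k-b_i(\ell^0)$, and the claim follows.
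\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The last assertion was proved in Section~\ref{sec:est}, and (b) clearly implies (c).

Assume (a). We first claim that if $R$ is large, and $\ell_k=R$ is the largest of the axis lengths, then $b_k<0$. Otherwise there is a sequence of counterexamples with $R\to\infty$. In the blow-downs the horizon lengths and potential constants tend to zero, and the bounded axis rods keep their directions, since $P_R$ fixes $W$. By Proposition~\ref{compact}, the value of $b_k$ for the blow-down, computed with the vector $\bv_k$, converges along a subsequence. The original $b_k$ is the value computed with $R^{-\iota}\bv_k$, which is smaller by $\iota\log R$. This proves the claim.

Let $\ell^0$ be a maximum point of $E$ on the cube $0\leq\ell_k\leq R$. By the claim, no coordinate of $\ell^0$ equals $R$. Hence $b_k(\ell^0)=0$ on every axis rod of positive length. It remains to show that no coordinate vanishes. If one does, choose $i$ and $j$ as in Lemma~\ref{insert}.

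Suppose first that $\Gamma_i,\dots,\Gamma_j$ is not a planar string. Then some $k$ satisfies the hypothesis of Lemma~\ref{insert}(i). Indeed, if $\Gamma_i$ and $\Gamma_j$ are both horizons, any $k$ will do. If the axis rods among them span only a line, take the neighbor of such an axis rod and use admissibility. If they span a plane, then $k$ exists because the string is not planar. Opening $\Gamma_k$ now increases $E$, which is a contradiction.

Suppose instead that the string is planar. It is not shrinkable, so there are weights $m_k>0$ with $\sum m_k\beta_k(\Lambda)>0$ for every $\Lambda$ in \eqref{beta}. Since $b_i(\ell^0)=b_j(\ell^0)=0$, Lemma~\ref{insert}(ii) and \eqref{bbeta} give
\[
\lim_{\varepsilon\to0}\frac{d}{d\varepsilon}E(\ell^0+\varepsilon m)=\sum m_k\hat b_k>0,
\]
again a contradiction. Thus $\ell^0$ is an interior point, and (b) holds.

Now assume (c), and let $\ell^*$ be the balanced lengths. By Proposition~\ref{static}(i) for type I, and by \eqref{fischer} and the sentence following it for type II, the integer vectors $\bv_k$ of the bounded axis rods lie in $W$. Suppose that a planar string $\Gamma_i,\dots,\Gamma_j$ is shrinkable. Put $m_k=\ell_k^*$ for $i<k<j$, and $L=\sum m_k$. For $\tau\in[0,L]$, define $\ell(\tau)$ by erasing the inner rods and lengthening $\Gamma_i$ and $\Gamma_j$ by $\tau$ and $L-\tau$. The function $b_i-b_j$ is continuous in $\tau$. Choose $\tau=0$ if it is nonpositive at $0$; failing that, choose $\tau=L$ if it is nonnegative at $L$; otherwise let $\tau$ be one of its zeros. In each case, at $\ell^0=\ell(\tau)$ we have
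\[
\tau b_i+(L-\tau)b_j=L\bar b,\qquad \bar b:=\max(b_i,b_j).
\]
Along the segment $\ell^\varepsilon=\ell^0+\varepsilon(\ell^*-\ell^0)$, the function $\sum m_kb_k-\tau b_i-(L-\tau)b_j$ is strictly decreasing, by Proposition~\ref{static}(iii) and \eqref{bN}. It vanishes at $\varepsilon=1$. Letting $\varepsilon\to0$ and using Lemma~\ref{insert}(ii), we obtain
\begin{equation}\label{contra}
\sum m_k\hat b_k>L\bar b .
\end{equation}

On the other hand, choose $\Lambda=\bd\bd^t+\Lambda'$ with $\sum m_k\beta_k(\Lambda)\leq0$. With $b_i,b_j$ evaluated at $\ell^0$, set
\[
P=e^{-\bar b}\diag(e^{b_i},1,\dots,1,e^{b_j}),\qquad \hat\Lambda=\bd\bd^t+P\Lambda'P .
\]
Then $\hat\Lambda$ lies in the class $\mathcal{S}$ of $\hat F$. Using intervals to denote index sets, we have $\det\Lambda_{<k}=\det\Lambda'_{(i,k)}+\det\Lambda'_{[i,k)}$, a similar formula for $\Lambda_{>k}$, and $\det\Lambda_{>i}=\det\Lambda'_{(i,j)}$. Since $b_i,b_j\leq\bar b$, these formulas show that $\beta_k(\hat\Lambda)\leq\beta_k(\Lambda)+\bar b$. For $\hat F$ the last two terms of $\mathcal{F}_m$ are constant. Proposition~\ref{static}(ii) therefore yields $\sum m_k\hat b_k\leq\sum m_k\beta_k(\hat\Lambda)\leq L\bar b$. This contradicts \eqref{contra}, and establishes (a).
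\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Existence is a case of Theorem~\ref{thm1}(b). For two balanced static solutions with the same horizon lengths, or with the same surface gravities, every term of the sum in Proposition~\ref{static}(iii) vanishes. Hence all their lengths agree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor3}]
Identify the integer points of a coordinate plane in $W$ with $\Z^2$. A horizon flanked by $(1,0)$ and $(q,p)$ has cross-section $L(p,q)\times T^{n-2}$, where $p=1$ gives $S^3$ and $p=0$ gives $S^1\times S^2$ \cite[Section 3]{KKRW}. The group $GL(2,\Z)$ is transitive on primitive vectors. We may therefore choose primitive $\bu_0,\dots,\bu_m\in\Z^2$, one after another, so that the pair $\bu_{l-1},\bu_l$ gives the $l$-th topology in the list. Place a horizon between each consecutive pair, and join $\bu_0$ and $\bu_m$ to the semi-infinite rods by corners. The diagram is admissible and has no three consecutive axis rods, so it satisfies (a).
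\end{proof}

\end{document}
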